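\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\Lip}{Lip}
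\DeclareMathOperator*{\osc}{osc}

\title{Two-Sided Pointwise Estimates and Oscillation Estimates via Heat Potentials for Mixed Local and Nonlocal Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound solutions of nonlinear mixed local and nonlocal parabolic equations with measure data and measurable coefficients from above and from below by one functional. It consists of a weighted $L^1$ mean, an $L^1$-in-time tail, and a heat potential of the measure whose kernel is a Gaussian plus a jump term. The two bounds differ only in the radius and in the constant of the Gaussian exponent, and we show that no single kernel can serve on both sides. The estimates need no monotonicity, hold at all scales, are uniform in the weights of the two operators, and cover sign-changing solutions and SOLA. They contain the Riesz potential estimate of Ma, Xiong and Zhang, extend it to the endpoint $q=1$, and give a finite bound in cases where the Riesz potential is unbounded on every open set. We also prove an oscillation estimate with an $L^1$ tail.
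\end{abstract}

\section{Introduction}\label{sec1}

The subject of this paper is the measure data problem
\begin{equation}\label{eq}
\partial_t u-a\operatorname{div}\cA(t,x,Du)+b\,\mathcal Lu=\mu\quad\text{in }\Omega_T=I\times\Omega .
\end{equation}
Here $I=(0,T)$, the set $\Omega\subset\R^d$ is open, $d\ge1$, and $\mu$ is a signed Radon measure on $\Omega_T$. The weights $a,b\ge0$ are constants, not both zero. The nonlocal operator has order $2s$, $s\in(0,1)$, and acts by
\[
\langle\mathcal Lu,\varphi\rangle=\int_{\R^d}\int_{\R^d}\Phi\big(t,x,y,u(t,x)-u(t,y)\big)\,\frac{\varphi(x)-\varphi(y)}{|x-y|^{d+2s}}\,dx\,dy .
\]
We assume only that $\cA$ and $\Phi$ are Carath\'eodory functions and that, for some $\Lambda\ge1$,
\begin{equation}\label{struct}
\cA(t,x,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad|\cA(t,x,\xi)|\le\Lambda|\xi|,\qquad\Lambda^{-1}\zeta^2\le\Phi(t,x,y,\zeta)\zeta\le\Lambda\zeta^2 .
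\end{equation}
The model operator is $-a\Delta+b(-\Delta)^s$, which describes a Brownian motion perturbed by independent stable jumps.

For elliptic equations, Kilpel\"ainen and Mal\'y \cite{KM} estimated nonnegative solutions from both sides by a Wolff potential of the measure. Their lower bound shows that this potential is the right one. Nonlocal and mixed versions are due to Kuusi, Mingione and Sire \cite{KMS} and to Byun and Song \cite{BS}.

Parabolic estimates are usually stated in terms of the caloric Riesz potentials
\[
\cI^\mu_\alpha(t_0,x_0;R)=\int_0^R\frac{|\mu|\big((t_0-r^2,t_0)\times B_r(x_0)\big)}{r^{d+2-\alpha}}\,\frac{dr}{r}.
\]
For local equations, Duzaar and Mingione \cite{DM} bounded $|u|$ by $\cI_2^\mu$, and Nguyen \cite{Ng} also gave a lower bound by a sum over time-shifted cylinders. For nonlocal equations an upper bound was proved by Nguyen, Nowak, Sire and Weidner \cite{NNSW}; see \cite{DKLN} for the gradient. The result closest to ours is that of Ma, Xiong and Zhang \cite{MXZ}. They take $a=b=1$, a strongly monotone $\cA$ and a linear $\mathcal L$. For $R\le1$, $q\in(1,2]$ and $Q_R=(t_0-R^2,t_0)\times B_R(x_0)$ they prove
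\begin{equation}\label{mxz}
|u(t_0,x_0)|\le C_q\bigg[\Big(\fint_{Q_R}|u|^q\Big)^{\frac1q}+\Big(\fint_{t_0-R^2}^{t_0}\Tail(u(t);x_0,R)^q\,dt\Big)^{\frac1q}+\cI_2^\mu(t_0,x_0;2R)\bigg],
\end{equation}
where $\Tail(v;x_0,R)=R^2\int_{\R^d\setminus B_R(x_0)}|v(y)||y-x_0|^{-d-2s}dy$. They also obtain an oscillation estimate with the same $L^q$ tail. Their proof goes through a H\"older estimate which fails for $q=1$, compare \cite{KW}.

Thus \eqref{mxz} misses the natural exponent $q=1$. Moreover it has no converse, because $\cI_2^\mu$ can be much larger than $u$ (Proposition \ref{prop:sharp}). Our aim is to identify the quantity that does govern $u$ from both sides. We first fix the notion of solution. Let $X=H^1$ if $a>0$ and $X=H^s$ if $a=0$, and let $L^1_{2s}=L^1(\R^d;(1+|y|)^{-d-2s}dy)$.

\begin{definition}\label{def:sol}
A \emph{weak solution} of \eqref{eq} is a function $u\in L^2_\loc(I;X_\loc(\Omega))\cap L^1_\loc(I;L^1_{2s})$ which satisfies \eqref{eq} against all test functions in $C_c^\infty(\Omega_T)$.

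A function $u$ is a \emph{SOLA} of \eqref{eq} if there are weak solutions $u_j$ with data $\mu_j$ such that $u_j\to u$ in $L^1_\loc(I;L^1_{2s})$ and $(\mu_j)_\pm\to\mu_\pm$ against all functions in $C_c(\Omega_T)$.
\end{definition}

Every weak solution is a SOLA, and the weak solutions of \cite{MXZ} are included. Of the usual definition of SOLA we keep only the convergences that are needed; for existence see \cite{BKK}.

The time scale attached to a radius $r$, and its inverse function, are
\[
\theta(r)=\min\Big\{\frac{r^2}{a},\frac{r^{2s}}{b}\Big\},\qquad\rho(\tau)=\max\big\{(a\tau)^{\frac12},(b\tau)^{\frac1{2s}}\big\}.
\]
For $z_0=(t_0,x_0)$ we put $I_R(t_0)=(t_0-\theta(R),t_0)$ and $Q_R(z_0)=I_R(t_0)\times B_R(x_0)$. When $a=b=1$ and $R\le1$, these are the cylinders in \eqref{mxz}.

\begin{definition}\label{def:pot}
For $\kappa\ge0$ and $\tau>0$ let
\[
H_\kappa(\tau,x)=\frac{1}{\rho(\tau)^{d}}\exp\Big(-\kappa\frac{|x|^2}{\rho(\tau)^2}\Big)+\frac{b\,\tau}{(\rho(\tau)+|x|)^{d+2s}},
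\]
and let $H_\kappa(\tau,x)=0$ for $\tau\le0$. For a function $v\ge0$ and a measure $\nu\ge0$, the tail, the weighted mean and the heat potential are
\begin{align*}
\sT^v(t;x_0,R)&=b\int_{\R^d}\frac{v(t,y)}{(R+|y-x_0|)^{d+2s}}\,dy,\\
\cM^v_\kappa(z_0;R)&=\fint_{Q_R(z_0)}e^{-\kappa\theta(R)/(t_0-t)}\,v(t,x)\,dx\,dt+\int_{I_R(t_0)}\sT^v(t;x_0,R)\,dt,\\
\cH^\nu_\kappa(z_0;R)&=\int_{Q_R(z_0)}H_\kappa(z_0-z)\,d\nu(z).
\end{align*}
We write $\cP_\kappa[v,\nu]=\cM_\kappa^v+\cH^\nu_\kappa$.
\end{definition}

The main result is the following.

\begin{theorem}\label{thm:PE}
There are constants $\kappa,c\in(0,1)$ and $C\ge1$, depending only on $d,s,\Lambda$, with the following property. Let $u$ be a SOLA of \eqref{eq} under \eqref{struct}, and let $R>0$. Then for almost every $z_0$ with $Q_R(z_0)\Subset\Omega_T$,
\begin{equation}\label{PE}
u(z_0)\le C\,\cP_\kappa[u_+,\mu_+](z_0;R)-c\,\cP_{1/\kappa}[u_-,\mu_-](z_0;R/8),
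\end{equation}
and the same holds for $(-u,-\mu)$. In particular, if $u\ge0$ in $I\times\R^d$ and $\mu\ge0$, then
\begin{equation}\label{two}
c\,\cP_{1/\kappa}[u,\mu](z_0;R/8)\le u(z_0)\le C\,\cP_\kappa[u,\mu](z_0;R).
\end{equation}
\end{theorem}

Each term of the upper bound, including the $L^1$ tail, reappears in the lower bound, with no waiting time. The endpoint case of \eqref{mxz} is a consequence.

\begin{corollary}\label{cor:q1}
Let $a=b=1$ and $R\le1$. Then \eqref{mxz} holds almost everywhere with $q=1$, for every SOLA and under \eqref{struct} alone.
\end{corollary}

One may ask whether \eqref{two} holds with the same kernel on both sides, as in the elliptic theory. For $a=0$ it does: the Gaussian terms are then dominated by the jump terms, and $\kappa$ plays no role. For the mixed equation it does not, by part (ii) of the next statement. Part (i) shows that the gain over the Riesz potential is strict. We do not determine the best values of the two Gaussian constants.

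\begin{proposition}\label{prop:sharp}
Let $a=b=1$ and $\Omega=\R^d$.

\textup{(i)} There is a bounded continuous weak solution $u\ge0$ with $\mu\ge0$ such that $\cP_\kappa[u,\mu](\cdot\,;R)$ is bounded, while $\cI^\mu_2(\cdot\,;R)$ is essentially unbounded on every open set, for each $R\le1$.

\textup{(ii)} Let $\Lambda>1$. There is no function $k\ge0$ such that every nonnegative SOLA with $\mu=\delta_{z_*}$ of every equation satisfying \eqref{struct} obeys
\[
C^{-1}k(z-z_*)-C\le u(z)\le Ck(z-z_*)+C\quad\text{a.e. near }z_*,
\]
even if $C$ may depend on $u$.
\end{proposition}

Our second theorem controls oscillations, again with an $L^1$ tail.

\begin{theorem}\label{thm:OE}
There are $\gamma\in(0,s]$, $\kappa>0$ and $C$, depending only on $d,s,\Lambda$, with the following property. Let $u$ be a SOLA of \eqref{eq} and $Q_R(z_0)\Subset\Omega_T$. Then for almost every pair of points $z_i=(t_i,x_i)\in Q_{R/4}(z_0)$, $i=1,2$,
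\begin{equation}\label{OE}
\begin{aligned}
|u(z_1)-u(z_2)|&\le C\Big(\frac\delta R\Big)^\gamma\Big[\cM_0^{|u|}(z_0;R)+\frac{|\mu|(Q_R(z_0))}{R^d}\Big]+C\sum_{i=1}^2\int_{t_0-\theta(R)}^{t_i}\omega(t_i-t)\,\sT^{|u|}(t;x_0,R)\,dt\\
&\quad+C\sum_{i=1}^2\int_{Q_R(z_0)}\omega(t_i-t)\,H_\kappa(z_i-z)\,d|\mu|(z),
\end{aligned}
\end{equation}
where $z=(t,x)$, $\delta=|x_1-x_2|+\rho(|t_1-t_2|)$ and $\omega(\tau)=\min\{1,\delta/\rho(\tau)\}^\gamma$.
\end{theorem}

Let $a=b=1$, $R\le1$ and $0\le\gamma'\le\gamma$. Then $\omega(\tau)H_\kappa(\tau,x)\le C\delta^{\gamma'}(\sqrt\tau+|x|)^{-d-\gamma'}$, so the last term is at most $C\delta^{\gamma'}$ times Riesz potentials of order $2-\gamma'$. If the tail lies in $L^q$ and $\gamma'<2-2/q$, the tail term is $O(\delta^{\gamma'})$ by H\"older's inequality. This gives estimates of the type in \cite{MXZ}. If the tail lies only in $L^1$, that term still tends to zero uniformly as $\delta\to0$. For homogeneous nonlocal equations this kind of continuity was found in \cite{KW,Liao}.

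We do not use excess decay. By a classical device, each weak solution also solves a linear equation whose coefficients depend on the solution. These coefficients are time dependent and nonsymmetric even when \eqref{eq} is autonomous. For such equations we prove two-sided kernel bounds in terms of $H_\kappa$ (Propositions \ref{prop:upper} and \ref{prop:lower}). Such bounds are due to Aronson \cite{Ar} for $b=0$. For mixed operators they are due to Song and Vondra\v cek \cite{SV} in the model case, and to Chen and Kumagai \cite{CK} for symmetric time independent coefficients. For $a=0$ and time dependent kernels, the upper bound is in \cite{KW2}. We have not found the time dependent mixed case in the literature. The step that produces the weighted mean and the signed form \eqref{PE} is the construction of a supersolution majorant in Lemma \ref{lem:maj}.

Several ideas are borrowed. Absorbing the tail into a time dependent level follows Kassmann and Weidner \cite{KW} and Liao \cite{Liao}. The exponential weights are those of Davies \cite{Da}. The logarithmic estimate and the chaining follow Nash \cite{Na} and Fabes and Stroock \cite{FS}. Splitting off a bounded part of the jump kernel goes back to Meyer \cite{Me}. For $a=0$ and $\mu=0$, the upper bound in \eqref{two} goes back to \cite{KW}. In that case, lower bounds without waiting time, using the jumps as a source of positivity, were obtained by Prasad \cite{Pr}; see also \cite{LW,CDS}.

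Section \ref{sec2} sets up the linear theory and a Caccioppoli inequality. Section \ref{sec3} treats homogeneous linear equations, and Section \ref{sec4} linear equations with bounded data. The results stated above are proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Constants $c,C$ depend only on $d,s,\Lambda$ unless a subscript shows otherwise. The small constant $\kappa>0$ will be decreased finitely many times. Suprema and infima are essential ones. We omit the centre of a ball, interval or cylinder when it is the origin, and we write $\sT^v(t)=\sT^v(t;0,1)$.

\subsection{Auxiliary results}

Until the end of Section \ref{sec4} we work with the linear operator $L$ defined by
\[
\cE_t(v,\varphi)=a\int_{\R^d}A(t,x)Dv\cdot D\varphi\,dx+b\int_{\R^d}\int_{\R^d}(v(x)-v(y))(\varphi(x)-\varphi(y))K(t,x,y)\,dx\,dy .
\]
The coefficients are measurable, are defined for all $t,x,y$, and satisfy
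\begin{equation}\label{lin}
A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\quad|A\xi|\le\Lambda|\xi|,\quad K(t,x,y)=K(t,y,x),\quad\Lambda^{-1}\le K(t,x,y)|x-y|^{d+2s}\le\Lambda .
\end{equation}
For a ball $B$, let $X_0(B)$ be the space of functions in $X(\R^d)$ that vanish outside $B$. For a bounded interval $J$, let $\cV(J\times B)$ consist of the functions
\[
v\in L^2(J;X(B'))\cap L^2(J;L^1_{2s})\cap C(\overline J;L^2(B))\quad\text{with}\quad\partial_tv\in L^2(J;X_0(B)^*),
\]
for some ball $B'\Supset B$. We call $v\in\cV(J\times B)$ a \emph{subsolution with data} $f\in L^2(J\times B)$ if $\langle\partial_tv,\varphi\rangle+\cE_t(v,\varphi)\le\int f\varphi$ for a.e.\ $t$ and all $0\le\varphi\in X_0(B)$. Supersolutions and solutions are defined accordingly. If no data are mentioned, then $f=0$.

We use the following standard facts. They follow from Lions' theorem \cite[Chapter III]{Sh} and from the chain rule in time, which holds in $\cV$ by mollification.

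\emph{Comparison.} A subsolution that is nonpositive outside $B$ and at the initial time is nonpositive. This is seen by testing with $v_+$.

\emph{Evolution operators.} Let $B$ be a ball or $\R^d$. We denote by $P^B_{t,\sigma}f$ the value at time $t$ of the solution that equals $f\one_B$ at time $\sigma$ and vanishes outside $B$, and we put $P=P^{\R^d}$. The solution with zero initial and exterior values and data $f$ is $\int^tP^B_{t,\sigma}f(\sigma)\,d\sigma$. The operators $P^B_{t,\sigma}$ are positive, increase with $B$, are contractions in $L^\infty$, and satisfy $P^B_{t,\sigma}=P^B_{t,t'}P^B_{t',\sigma}$. Their adjoints are the evolution operators of the time-reversed coefficients $(A^{\mathsf T},K)$, which also satisfy \eqref{lin}. So $P^B_{t,\sigma}$ is a contraction in $L^1$, and all our estimates apply to the adjoints too.

By comparison, if $v\ge0$ in $(t_1,t_2)\times\R^d$ is a supersolution with data $f$ in $(t_1,t_2)\times B$, then
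\begin{equation}\label{duh}
v(t_2)\ge P^B_{t_2,t_1}v(t_1)+\int_{t_1}^{t_2}P^B_{t_2,\sigma}f(\sigma)\,d\sigma .
\end{equation}

\emph{Scaling.} The substitution $(t,x)\mapsto(t_0+\theta(R)t,x_0+Rx)$ preserves \eqref{lin}. It replaces $a,b,f$ by $a\theta(R)R^{-2}$, $b\theta(R)R^{-2s}$, $\theta(R)f$, and it leaves all our estimates invariant. To \emph{normalize} means to assume in this way that
\[
z_0=0,\qquad R=1,\qquad\max\{a,b\}=1 .
\]
Then $Q_1=(-1,0)\times B_1$, and $r^2\le\theta(r)\le r^{2s}$ for $r\le1$.

In all cases $\lambda^{2s}\theta(r)\le\theta(\lambda r)\le\lambda^2\theta(r)$ for $\lambda\ge1$. Since $b\tau\le\rho(\tau)^{2s}$, we have for $\kappa>0$
\begin{equation}\label{Hb}
H_\kappa(\tau,x)\le\frac{C_\kappa\,\rho(\tau)^{2s}}{(\rho(\tau)+|x|)^{d+2s}},\qquad\int_{\R^d}H_\kappa(\tau,x)\,dx\le C_\kappa .
\end{equation}
We also need the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
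\int_{\R^d}|g|^{2\chi}\le C\,[g]_{H^s}^2\Big(\int_{\R^d}g^2\Big)^{\chi-1},\qquad\chi=1+\frac{2s}{d},
\end{equation}
and two iteration lemmas.

\begin{lemma}[{\cite[Chapter I, Lemma 4.1]{DiB}, \cite[Lemma 6.1]{Gi}}]\label{lem:iter}
\textup{(i)} Let $Y_n\ge0$ satisfy $Y_{n+1}\le N\lambda^nY_n^{1+\beta}$, where $N,\lambda>1$ and $\beta>0$. If $Y_0\le N^{-1/\beta}\lambda^{-1/\beta^2}$, then $Y_n\to0$.

\textup{(ii)} Let $S\ge0$ be bounded on $[r_0,r_1]$, and let $S(r)\le\frac12S(r')+N(r'-r)^{-m}$ whenever $r_0\le r<r'\le r_1$. Then $S(r_0)\le C_mN(r_1-r_0)^{-m}$.
\end{lemma}

\subsection{Caccioppoli inequality}

\begin{lemma}\label{lem:cacc}
Let $\max\{a,b\}=1$, and let $w$ be a subsolution in $J\times B$, where $B$ has radius at most $1$. Let $\phi\ge0$ be Lipschitz with compact support in $B$, let $\ell\in H^1(J)$, and put $v=(w-\ell)_+$. Then for a.e.\ $t\in J$,
\begin{multline*}
\frac{d}{dt}\int v^2\phi^2+2\ell'\int v\phi^2+c\,[v\phi]^2_{H^s}\\
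\le C\int_Bv^2\big(|D\phi|^2+b\Lip(\phi)^2\big)+Cb\int_Bv\phi^2(x)\int_{\R^d\setminus B}\frac{v(y)}{|x-y|^{d+2s}}\,dy\,dx .
\end{multline*}
\end{lemma}

\begin{proof}
Test with $2v\phi^2$. The time derivative gives the first two terms. By Young's inequality, the local part of $\cE_t$ is at least $ca\int|D(v\phi)|^2-C\int v^2|D\phi|^2$. For the nonlocal part we use
\[
(w(x)-w(y))\big(v\phi^2(x)-v\phi^2(y)\big)\ge\big(v\phi(x)-v\phi(y)\big)^2-v(x)v(y)(\phi(x)-\phi(y))^2 .
\]
Pairs in $B\times B$ contribute at most $Cb\Lip(\phi)^2\int_Bv^2$ to the integral of the last term. Pairs with one point outside $B$ give the double integral in the statement. Finally, $[v\phi]_{H^s}^2\le C\big(a\|D(v\phi)\|_2^2+b[v\phi]^2_{H^s}\big)$. This is trivial if $b=1$, and it follows from Poincar\'e's inequality and interpolation if $a=1$.
\end{proof}

\section{Estimates for homogeneous mixed problems}\label{sec3}

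\subsection{Local boundedness with $L^1$-Tail}

For $a=0$ the next lemma is essentially in \cite{KW}, and for solutions with $a=b=1$ it is in \cite{MXZ}. We need it for subsolutions and uniformly in $a,b$.

\begin{lemma}\label{lem:bdd}
If $w$ is a subsolution in $Q_R(z_0)$, then $w(t_0,\cdot)\le C\cM_0^{w_+}(z_0;R)$ a.e.\ in $B_{R/2}(x_0)$.
\end{lemma}

\begin{proof}
Normalize. Put $\cM=\cM_0^{w_+}(0;1)$, $Z_r=(-r,0)\times B_r$, and
\[
S(r)=\sup_{Z_r}w_+,\qquad N(r)=\sup_{-r<t<0}\|w_+(t)\|_{L^2(B_r)}<\infty .
\]
We claim that there is $m=m(d,s)$ such that, for $\frac12\le r<r'\le1$ and $\delta=r'-r$,
\begin{equation}\label{SN}
S(r)\le C\delta^{-m}\big(N(r')+\cM\big),\qquad N(r)^2\le C\delta^{-m}S(r')\cM .
\end{equation}
Note that $|x-y|\ge c\delta(1+|y|)$ if $x\in B_{r+\delta/2}$ and $y\notin B_{r'}$. The second inequality therefore follows from Lemma \ref{lem:cacc} with $\ell=0$ and $B=B_{r'}$, after multiplication by a cutoff in time.

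For the first one we may assume $N(r')>0$. Let $k\ge N(r')$ and
\begin{gather*}
r_n=r+2^{-n-1}\delta,\qquad\ell_n(t)=k(1-2^{-n})+C_0\delta^{-d-2}\int_{-1}^t\sT^{w_+},\\
v_n=(w-\ell_n)_+,\qquad Y_n=k^{-2}\int_{Z_{r_n}}v_n^2 .
\end{gather*}
Apply Lemma \ref{lem:cacc} to $v_{n+1}$ in $B_{r_n}$. Take $\phi$ equal to $1$ on $B_{r_{n+1}}$, supported in $B_{(r_n+r_{n+1})/2}$, with $\Lip(\phi)\le C2^n/\delta$. If $C_0$ is large, the points $y\notin B_{r'}$ in the double integral are absorbed by the term $2\ell_{n+1}'\int v_{n+1}\phi^2$. The points $y\in B_{r'}\setminus B_{r_n}$ contribute at most
\[
C(2^n/\delta)^{d+2}N(r')\int_{B_{r_n}}v_{n+1}\le C(2^n/\delta)^{d+3}\int_{B_{r_n}}v_n^2,
\]
because $v_{n+1}\le2^{n+1}v_n^2/k$. Using a cutoff in time, we obtain
\[
\sup_{-r_{n+1}<t<0}\int(v_{n+1}\phi)^2+\int_{-r_{n+1}}^0[v_{n+1}\phi]_{H^s}^2\,dt\le C(2^n/\delta)^{d+3}k^2Y_n .
\]
Also $|\{v_{n+1}>0\}\cap Z_{r_n}|\le4^{n+1}Y_n$. Hence \eqref{GN} and H\"older's inequality give
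\[
Y_{n+1}\le C\delta^{-d-3}2^{(d+5)n}Y_n^{1+\beta},\qquad\beta=1-1/\chi .
\]
Since $Y_0\le N(r')^2/k^2$, Lemma \ref{lem:iter}(i) applies with $k=C\delta^{-(d+3)/(2\beta)}N(r')$. It yields $S(r)\le k+C_0\delta^{-d-2}\cM$, and \eqref{SN} is proved.

In particular $S(3/4)<\infty$. Combining the two inequalities in \eqref{SN} through the radius $(r+r')/2$, we get $S(r)\le\frac12S(r')+C\delta^{-3m}\cM$. So $S(1/2)\le C\cM$ by Lemma \ref{lem:iter}(ii). The bound persists at $t=0$ by continuity in $L^2$.
\end{proof}

In the normalized situation, fix $r\le1/4$ with $r^{2s}+2^{-2s}\le1$ and apply the lemma in the cylinders $Q_r(t,x_1)$, $x_1\in B_{3/4}$. For a subsolution $w$ in $Q_1$ this gives
\begin{equation}\label{cover}
\sup_{B_{3/4}}w(t)\le C\int_{-1}^t\Big(\int_{B_1}w_+(\sigma)+\sT^{w_+}(\sigma)\Big)d\sigma\qquad\text{for all }t\in I_{1/2}.
\end{equation}

\subsection{A majorant and the upper kernel bound}

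We first estimate how strongly exterior values are felt after a short time.

\begin{lemma}\label{lem:exit}
Let $B=B_R(x_0)$ and $\tau=t-\sigma>0$. Then
\[
1-P^B_{t,\sigma}1\le C\big(e^{-c\theta(R)/\tau}+b\tau R^{-2s}\big)\quad\text{a.e.\ in }B_{R/2}(x_0).
\]
\end{lemma}

\begin{proof}
Normalize, and take $\sigma=0$. We may assume $\tau<1$. Put $w=1-P^B_{t,0}1$ for $t>0$ and $w=0$ for $t\le0$. Then $w$ is a solution in $(-1,\tau)\times B_1$, and $0\le w\le1$. Let $r=1/24$, and let $m_j$ be the supremum of $w$ over $(0,\tau)\times B_{1-jr}$.

Fix $0\le j\le11$, $x_1\in B_{1-(j+1)r}$ and $\lambda>0$. Apply Lemma \ref{lem:cacc} in $(0,\tau)\times B_r(x_1)$ with
\[
\phi=\exp\big(\lambda(1-2|x-x_1|/r)_+\big)-1,\qquad\ell(t)=C_0bt .
\]
Since $v\le1$, the double integral is absorbed by the term containing $\ell'$ when $C_0$ is large. Moreover $v\le m_j$ in $B_r(x_1)$, $|D\phi|\le C\lambda(\phi+1)$ and $\Lip(\phi)\le C\lambda e^\lambda$. Thus $E(t)=m_j^2+\int v^2\phi^2$ satisfies
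\[
E'\le C_1\lambda^2E+Cb\,e^{3\lambda}m_j^2,\qquad E(0)=m_j^2 .
\]
Choose $\lambda=\min\{\frac1{2C_1\tau},\frac13\log\frac1{b\tau}\}$. Then $E\le Cm_j^2e^{\lambda/2}$ on $(0,\tau)$. On $B_{r/4}(x_1)$ we have $\phi+1\ge e^{\lambda/2}$, so
\[
\|v(t)\|_{L^2(B_{r/4}(x_1))}\le Ce^{-\lambda/4}m_j .
\]
Now apply Lemma \ref{lem:bdd} to $w$ in $Q_{r/4}(t,x_1)$ for $t\le\tau$. We have $w\le v+C_0b\tau$, and the tail term is at most $Cb\tau$. It follows that
\[
m_{j+1}\le C\big(e^{-\lambda/4}m_j+b\tau\big).
\]
After twelve steps, $m_{12}\le C(e^{-3\lambda}+b\tau)\le C(e^{-c/\tau}+b\tau)$.
\end{proof}

The next lemma inserts the Gaussian weight into Lemma \ref{lem:bdd}. It does so by means of a supersolution, which is what later allows $u$ to change sign.

\begin{lemma}\label{lem:maj}
Let $w$ be a subsolution in $Q_R(z_0)$. There is a supersolution $h$ in $Q_{R/4}(z_0)$ such that
\[
h\ge w_+\ \text{ in }I_{R/4}(t_0)\times\R^d,\qquad h(t_0,\cdot)\le C\cM_\kappa^{w_+}(z_0;R)\ \text{ a.e.\ in }B_{R/8}(x_0).
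\]
\end{lemma}

\begin{proof}
Normalize, and put $B=B_{1/4}$ and $t_1=-\theta(1/4)\le-1/16$. Let $M(t)$ be the right-hand side of \eqref{cover}. Then $M\in H^1(-1,0)$ and $M'\ge0$. Define
\[
h_0(t)=M(t)-\int_{t_1}^tM'(\sigma)P^B_{t,\sigma}1\,d\sigma=M(t_1)+\int_{t_1}^tM'(\sigma)\big(1-P^B_{t,\sigma}1\big)d\sigma .
\]
This is a nonnegative solution in $Q_{1/4}$. It equals $M(t)$ outside $B$ and at $t=t_1$. Set
\[
h=h_0+C_0\int_{t_1}^t\sT^{w_+}(\sigma)\,d\sigma+w_+\one_{\R^d\setminus B_{3/4}} .
\]
For $0\le\varphi\in X_0(B)$ we have
\[
\cE_t\big(w_+\one_{\R^d\setminus B_{3/4}},\varphi\big)=-2b\int_B\varphi(x)\int_{\R^d\setminus B_{3/4}}w_+(t,y)K(t,x,y)\,dy\,dx\ge-C\,\sT^{w_+}(t)\int\varphi .
\]
So $h$ is a supersolution in $Q_{1/4}$ if $C_0$ is large. By \eqref{cover}, $h\ge w$ outside $B$ and at $t=t_1$. By comparison $h\ge w$ everywhere, and clearly $h\ge0$.

Lemma \ref{lem:exit} gives $1-P^B_{0,\sigma}1\le C(e^{-\kappa/|\sigma|}+b)$ in $B_{1/8}$. For $\sigma\le t_1$ we have $1\le Ce^{-\kappa/|\sigma|}$. Therefore, in $B_{1/8}$,
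\[
h(0,\cdot)\le C\int_{-1}^0\big(e^{-\kappa/|\sigma|}+b\big)M'(\sigma)\,d\sigma+C_0\int_{-1}^0\sT^{w_+}\le C\cM_\kappa^{w_+}(0;1).
\]
In the last step we used $b\int_{B_1}w_+\le C\sT^{w_+}$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $B$ be a ball or $\R^d$, and let $t>\sigma$. Then $P^B_{t,\sigma}$ has a kernel $p^B$, and
\[
0\le p^B(t,x;\sigma,y)\le CH_\kappa(t-\sigma,x-y)\quad\text{for a.e.\ }(x,y).
\]
\end{proposition}

\begin{proof}
By monotonicity in $B$ it suffices to treat $\R^d$. Put $\tau=t-\sigma$ and $\rho=\rho(\tau)$. For $0\le f\in L^1\cap L^2$ let $v(t')=P_{t',\sigma}f$, so that $\|v(t')\|_1\le\|f\|_1$. Lemma \ref{lem:bdd} in $Q_\rho(t,x_1)$, with $x_1$ arbitrary, gives $v(t)\le C\rho^{-d}\|f\|_1$. So the kernel exists and is bounded by $C\rho^{-d}$. This proves the claim for $|x-y|\le2\rho$.

Now let $D=|x_1-y_1|\ge2\rho$, and let $f$ be supported in $B_{D/4}(y_1)$. Extended by zero to times before $\sigma$, the function $v$ is a solution in $Q_{D/2}(t,x_1)$. By Lemma \ref{lem:maj},
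\[
v(t)\le C\Big(\frac{\tau}{D^d\,\theta(D/2)}\,e^{-\kappa\theta(D/2)/\tau}+\frac{b\tau}{D^{d+2s}}\Big)\|f\|_1\quad\text{in }B_{D/16}(x_1).
\]
If $\theta(D/2)=(D/2)^{2s}/b$, the first term is at most a multiple of the second. Otherwise $\theta(D/2)/\tau=D^2/(4a\tau)\ge D^2/(4\rho^2)\ge1$, and the first term is at most $\rho^{-d}e^{-\kappa D^2/(4\rho^2)}$. In both cases the kernel is at most $CH_{\kappa/16}(\tau,x-y)$ a.e.\ on $B_{D/16}(x_1)\times B_{D/4}(y_1)$. Countably many such sets cover $\{|x-y|>2\rho\}$.
\end{proof}

\subsection{The lower kernel bound}

\begin{lemma}\label{lem:near}
Let $M\ge1$, $B=B_R(x_0)$ and $0<t-\sigma\le M\theta(R)$.

\textup{(i)} If $t-\sigma\ge\theta(R)/M$, then $p^B(t,x;\sigma,y)\ge c_MR^{-d}$ for a.e.\ $x,y\in B_{R/2}(x_0)$.

\textup{(ii)} In all cases, $P^B_{t,\sigma}1\ge c_M$ a.e.\ in $B_{R/2}(x_0)$.
\end{lemma}

\begin{proof}
Normalize, and take $\sigma=0$. Let $f\ge0$ be bounded and supported in $B_{1/2}$, with $\int f=1$, and put $v(t)=P^B_{t,0}f$. Apply Lemma \ref{lem:exit} to the adjoint in balls of radius $1/4$. It gives $t_*\le1/(2M)$, depending only on $M,d,s,\Lambda$, such that
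\[
\int_{B_{3/4}}v(t)\ge\int f\,\big(P^{B_{3/4}}_{t,0}\big)^*1\ge\tfrac12\qquad\text{for }t\le t_* .
\]
For $t\in[t_*/2,t_*]$ we also have $v\le C_M$, by Proposition \ref{prop:upper}. Hence there is $\alpha=\alpha_M>0$ with
\begin{equation}\label{meas}
|\{v(t)\ge\alpha\}\cap B_{3/4}|\ge\alpha\qquad\text{for }t\in[t_*/2,t_*].
\end{equation}

Let $\phi=(1-|x|)_+$ and $\psi=\phi^2/\int\phi^2$. For $\eps>0$ put $g=\log(v+\eps)$ and $G(t)=\int g\psi$. Test the equation with $\phi^2/(v+\eps)$. The local part of $-\cE_t(v,\phi^2/(v+\eps))$ is at least $ca\int\phi^2|Dg|^2-C$. With $\zeta=g(y)-g(x)$, $\phi_1=\phi(x)$ and $\phi_2=\phi(y)$, the nonlocal part is the integral of $bK$ times
\[
\big(\phi_1e^{\zeta/2}-\phi_2e^{-\zeta/2}\big)^2-(\phi_1-\phi_2)^2\ \ge\ \tfrac12\phi_1\phi_2\zeta^2-2(\phi_1-\phi_2)^2 .
\]
This inequality is trivial if $\phi_1\phi_2=0$. Otherwise the first square is at least $\phi_1\phi_2(\zeta+\log(\phi_1/\phi_2))^2$, and $\phi_1\phi_2\log^2(\phi_1/\phi_2)\le(\phi_1-\phi_2)^2$. Next,
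\[
\int(g-G)^2\psi\le C\iint(g(x)-g(y))^2\min\{\phi(x),\phi(y)\}^2\,dx\,dy .
\]
If $b=1$, the right side is at most $C\iint\phi_1\phi_2\zeta^2K$. If $a=1$, it is at most $C\int\phi^2|Dg|^2$; to see this, apply Poincar\'e's inequality on the balls $\{\phi^2>\eta\}$ and integrate in $\eta$. In both cases
\[
G'\ge c\int(g-G)^2\psi-C .
\]
By \eqref{meas}, the function $y=\log\alpha-G$ satisfies $y'\le C-c_My_+^2$ on $[t_*/2,t_*]$. Therefore $y(t_*)\le(C/c_M)^{1/2}+2/(c_Mt_*)$. Since $G'\ge-C$ at all times, $G\ge-C_M$ on $[t_*,M]$, uniformly in $\eps$.

Let $t\in[1/M,M]$, and let $f^*$ be another function with the properties of $f$. The same bound holds for $v^*=(P^B_{t,t/2})^*f^*$. By Jensen's inequality, $\int(v(t/2)+\eps)(v^*+\eps)\psi\ge e^{-2C_M}$. Letting $\eps\to0$ gives $\int f^*P^B_{t,0}f=\int v(t/2)v^*\ge c_M$, which is (i).

Part (ii) follows from Lemma \ref{lem:exit} for small $t$, and from (i) for the remaining $t$.
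\end{proof}

\begin{lemma}\label{lem:jump}
Let $0<t_2-t_1\le16\,\theta(R)$. Let $v\ge0$ in $(t_1,t_2)\times\R^d$ be a supersolution in $(t_1,t_2)\times B_R(x_0)$. Then
\[
v(t_2,\cdot)\ge c\int_{t_1}^{t_2}\sT^v(t;x_0,R)\,dt\quad\text{a.e.\ in }B_{R/2}(x_0).
\]
\end{lemma}

\begin{proof}
Normalize. Put $k(x)=(2\Lambda)^{-1}(1+|x|)^{-d-2s}$ and $K'=K-k(x-y)$. The pair $(A,K')$ satisfies \eqref{lin} with $2\Lambda$ in place of $\Lambda$. Its operator $L'$ satisfies $Lv=L'v+\lambda v-2b\,k*v$, where $\lambda=2b\int k\le C$. In $B_1$ we have $2b\,k*v\ge c\,\sT^v$. Hence $e^{\lambda(t-t_1)}v$ is a supersolution for $L'$ with data $c\,\sT^v(t)$. The claim follows from \eqref{duh} and Lemma \ref{lem:near}(ii), applied to $L'$.
\end{proof}

\begin{proposition}\label{prop:lower}
There is $\kappa'=\kappa'(d,s,\Lambda)$ such that, for $B=B_R(x_0)$ and $0<t-\sigma\le\theta(R)$,
\[
p^B(t,x;\sigma,y)\ge c\,H_{\kappa'}(t-\sigma,x-y)\quad\text{for a.e.\ }x,y\in B_{R/2}(x_0).
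\]
\end{proposition}

\begin{proof}
Normalize, and put $\tau=t-\sigma$ and $\rho=\rho(\tau)\le1$. Fix $x_1,y_1\in B_{1/2}$. It suffices to bound $p^B$ a.e.\ in a neighbourhood of $(x_1,y_1)$ by each of the two terms of $H_{\kappa'}$.

\emph{The jump term.} Let $r=(\rho+|x_1-y_1|)/4\le1/2$, so that $\tau\le16\,\theta(r)$. Let $f\ge0$ be bounded and supported in $B_{r/2}(y_1)$, and put $v(t')=P^B_{t',\sigma}f$. Lemma \ref{lem:near}(ii), for the adjoint in $B_r(y_1)\subset B$, gives $\int_{B_r(y_1)}v(t')\ge c\int f$ for $\sigma<t'\le t$. Hence $\sT^v(t';x_1,r)\ge cb\,r^{-d-2s}\int f$. By Lemma \ref{lem:jump} in $B_r(x_1)\subset B$,
\[
p^B\ge cb\tau r^{-d-2s}\ge\frac{cb\tau}{(\rho+|x-y|)^{d+2s}}\quad\text{a.e.\ on }B_{r/2}(x_1)\times B_{r/2}(y_1).
\]

\emph{The Gaussian term.} If $\rho^{2s}=b\tau$, it is at most a multiple of the jump term. So let $\rho^2=a\tau$. Put
\[
n=\big\lceil64(1+|x_1-y_1|^2/\rho^2)\big\rceil,\qquad r=\rho(\tau/n)=\rho/\sqrt n\le1/8 .
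\]
Divide the segment from $y_1$ to $x_1$ into $n$ equal parts by points $\xi_0,\dots,\xi_n$. Consecutive points are at distance at most $r/8$, and $B_r(\xi_i)\subset B$. By Lemma \ref{lem:near}(i) in $B_r(\xi_i)$, the kernel $p^B$ over any time step of length $\tau/n$ is at least $cr^{-d}$ on $B_{r/4}(\xi_{i+1})\times B_{r/4}(\xi_i)$. Composing $n$ steps gives
\[
p^B\ge c^nr^{-d}\ge c\rho^{-d}e^{-C|x_1-y_1|^2/\rho^2}\quad\text{a.e.\ on }B_{r/4}(x_1)\times B_{r/4}(y_1).
\]
On this set $|x_1-y_1|\le|x-y|+\rho$, and the claim follows.
\end{proof}

\section{Estimates for bounded data}\label{sec4}

In this section we prove both theorems for the linear equation with $\mu=f\,dx\,dt$ and $f$ bounded. In the normalized setting, for $f\in L^2(Q_1)$ extended by zero, we write
\[
\mathcal Gf(t)=\int_{-1}^tP_{t,\sigma}f(\sigma)\,d\sigma .
\]

\begin{proposition}\label{prop:PElin}
Let $u$ be a solution in $J\times B$ with bounded data $f$. Then \eqref{PE} holds whenever $Q_R(z_0)\subset J\times B$ and $x_0$ is a Lebesgue point of $u(t_0,\cdot)$. In particular it holds for a.e.\ $z_0$ with $Q_R(z_0)\subset J\times B$.
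\end{proposition}

\begin{proof}
Normalize, and put $g=\mathcal G(f_+\one_{Q_1})\ge0$. Then $w=u-g$ is a solution with data $-f_-$ in $Q_1$. So it is a subsolution, and $w\le u$. Let $h$ be its majorant from Lemma \ref{lem:maj}, and put $v=h-w$, so that
\[
u=h+g-v .
\]
By Lemma \ref{lem:maj} and Proposition \ref{prop:upper}, for a.e.\ $x\in B_{1/8}$,
\begin{equation}\label{up}
(h+g)(0,x)\le C\cM_\kappa^{u_+}(0;1)+C\int_{Q_1}H_\kappa\big((0,x)-z\big)f_+(z)\,dz .
\end{equation}

The function $v$ is a supersolution with data $f_-$ in $Q_{1/4}$, and $v\ge w_+-w=w_-\ge u_-$ in $I_{1/4}\times\R^d$. We use \eqref{duh} and Proposition \ref{prop:lower} in $B_{1/4}$, and then Lemma \ref{lem:jump}. For each $\sigma\in I_{1/8}$ and a.e.\ $x\in B_{1/8}$ they give
\begin{align}
v(0,x)&\ge c\int_{Q_{1/8}}H_{\kappa'}\big((0,x)-z\big)f_-(z)\,dz,\label{lo1}\\
v(0,x)&\ge c\int_{B_{1/8}}H_{\kappa'}(|\sigma|,x-y)\,v(\sigma,y)\,dy,\label{lo2}\\
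v(0,x)&\ge c\int_{I_{1/8}}\sT^v(t;0,1/8)\,dt .\label{lo3}
\end{align}
If $a=1$, then $\rho(|\sigma|)=|\sigma|^{1/2}$, and the kernel in \eqref{lo2} is at least $e^{-4\kappa'\theta(1/8)/|\sigma|}$. Averaging \eqref{lo2} over $\sigma$ then controls the first term of $\cM^v_{4\kappa'}(0;1/8)$. If $b=1$, that term is at most a multiple of the right side of \eqref{lo3}. In both cases
\begin{equation}\label{lo}
v(0,x)\ge c\,\cM^{u_-}_{4\kappa'}(0;1/8)+c\int_{Q_{1/8}}H_{\kappa'}\big((0,x)-z\big)f_-(z)\,dz .
\end{equation}
Subtract \eqref{lo} from \eqref{up}. The right-hand sides are continuous in $x$, because $f$ is bounded and the kernels are integrable over $(0,1)\times\R^d$. Averaging over $B_r$ and letting $r\to0$ gives \eqref{PE}, once $\kappa\le1/(4\kappa')$.
\end{proof}

The negative term in \eqref{PE} yields H\"older continuity.

\begin{lemma}\label{lem:holder}
There is $\gamma=\gamma(d,s,\Lambda)\in(0,s]$ such that every solution $v$ in $Q_R(z_0)$ satisfies
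\[
\osc_{Q_r(z_0)}v\le C\Big(\frac rR\Big)^\gamma\|v\|_{R,z_0}\quad(0<r\le R),\qquad\|v\|_{R,z_0}:=\sup_{Q_R(z_0)}|v|+\theta(R)\sup_{t\in I_R(t_0)}\sT^{|v|}(t;x_0,R).
\]
\end{lemma}

\begin{proof}
Normalize, and assume $\|v\|_{1,0}=1$. We choose a small $\eps$ first, and then $\gamma\le s$ with $\eps^\gamma\ge1/2$. Put $r_j=\eps^j$ and $\omega_j=2\eps^{\gamma j}$. Let $m_j$ and $M_j$ be the infimum and supremum of $v$ on $Q_{r_j}$. We show by induction that $M_j-m_j\le\omega_j$. This is clear for $j=0$. Assume it up to $j$, and put
\[
r=\sqrt\eps\,r_j,\qquad E=\big(-\theta(r/8),-\tfrac12\theta(r/8)\big)\times B_{r/16}.
\]
If $\eps$ is small, each $z=(t,x)\in Q_{r_{j+1}}$ satisfies $E\subset Q_{r/8}(z)$ and $Q_r(z)\subset Q_{r_j}$, and $t$ exceeds the times in $E$ by at least $\frac14\theta(r/8)$. The function $(m_j-v)_+$ vanishes in $Q_{r_j}$ and is at most $\omega_i$ in $Q_{r_i}$ for $i<j$. Since $\theta(r)\le r^{2s}$,
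\[
\cM_\kappa^{(m_j-v)_+}(z;r)\le Cr^{2s}\Big(1+\sum_{i<j}\omega_ir_{i+1}^{-2s}\Big)\le C\eps^s\omega_j .
\]
The same bound holds for $(v-M_j)_+$. Apply Proposition \ref{prop:PElin} with radius $r$ to $m_j-v$ and to $v-M_j$. For a.e.\ $z,z'\in Q_{r_{j+1}}$ we get
\[
v(z)-m_j\ge c\fint_E(v-m_j)-C\eps^s\omega_j,\qquad M_j-v(z')\ge c\fint_E(M_j-v)-C\eps^s\omega_j .
\]
Adding these gives $M_{j+1}-m_{j+1}\le(1-c+2C\eps^s)\omega_j$. We fix $\eps$ with $2C\eps^s\le c/2$, and then $\gamma$ with $\eps^\gamma\ge1-c/2$.
\end{proof}

In particular, solutions with locally finite norm $\|v\|_{R,z_0}$ have continuous representatives, and we use these.

\begin{lemma}\label{lem:oscG}
Let $\max\{a,b\}=1$ and $f\in L^2(Q_1)$. With $\delta,\omega$ as in Theorem \ref{thm:OE}, for a.e.\ $z_1,z_2\in Q_1$,
\[
|\mathcal Gf(z_1)-\mathcal Gf(z_2)|\le C\sum_{i=1}^2\int_{Q_1}\omega(t_i-t)H_\kappa(z_i-z)|f(z)|\,dz .
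\]
\end{lemma}

\begin{proof}
Let $t_2\le t_1$. For fixed $\sigma<t_1$ put $\tau=t_1-\sigma$, and let $v(t)=P_{t,\sigma}f(\sigma)$ for $t>\sigma$ and $v(t)=0$ for $t<\sigma$. We estimate $|v(z_1)-v(z_2)|$ and integrate in $\sigma$.

If $\tau\le2\theta(\delta)$, then $\omega(t_i-\sigma)\ge c$ whenever $t_i>\sigma$. In this case we bound each $|v(z_i)|$ by Proposition \ref{prop:upper}.

Otherwise put $\rho=\rho(\tau)$ and $r=\rho(\tau/2)$, so that $r>\delta$ and $c\rho\le r\le\rho$. For $t\in I_r(t_1)$, Proposition \ref{prop:upper} gives
\[
|v(t,\xi)|\le C\int H_\kappa(\tau,\xi-y)|f(\sigma,y)|\,dy .
\]
If $|\xi-x_1|\le r$, then $H_\kappa(\tau,\xi-y)\le CH_{\kappa/2}(\tau,x_1-y)$. Furthermore
\[
b\tau\int_{\R^d}\frac{H_\kappa(\tau,\xi-y)}{(\rho+|\xi-x_1|)^{d+2s}}\,d\xi\le\frac{Cb\tau}{(\rho+|x_1-y|)^{d+2s}} .
\]
Here we use the second bound in \eqref{Hb} where $|\xi-x_1|\ge|x_1-y|/2$, and the first bound elsewhere. Hence $\|v\|_{r,z_1}\le C\int H_{\kappa/2}(\tau,x_1-y)|f(\sigma,y)|\,dy$. Since $z_2\in\overline{Q_\delta(z_1)}$, Lemma \ref{lem:holder} gives $|v(z_1)-v(z_2)|\le C\omega(\tau)\|v\|_{r,z_1}$. It remains to replace $\kappa$ by $\kappa/2$.
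\end{proof}

\begin{proposition}\label{prop:OElin}
If $u$ is a solution in $Q_R(z_0)$ with bounded data $f$, then \eqref{OE} holds for a.e.\ $z_1,z_2\in Q_{R/4}(z_0)$.
\end{proposition}

\begin{proof}
Normalize, and put $F=\|f\|_{L^1(Q_1)}$ and $N=\cM_0^{|u|}(0;1)+F$. The function $w=u-\mathcal Gf$ is a solution in $Q_1$, and $\|\mathcal Gf(t)\|_1\le F$. By \eqref{cover} applied to $\pm w$, we have $|w|\le CN$ in $I_{1/2}\times B_{3/4}$. The function $w\one_{B_{3/4}}$ is a solution in $Q_{1/2}$ with data
\[
g(t,x)=2b\int_{\R^d\setminus B_{3/4}}w(t,y)K(t,x,y)\,dy,\qquad|g(t,x)|\le C\big(\sT^{|u|}(t)+F\big).
\]
Extend $g$ by zero outside $Q_{1/2}$. Then $\tilde w=w\one_{B_{3/4}}-\mathcal Gg$ is a solution in $Q_{1/2}$, and $|\tilde w|\le CN$ in $I_{1/2}\times\R^d$. Apply Lemma \ref{lem:holder} in a cylinder $Q_r(z_i)\subset Q_{1/2}$, where $r=r(s)$ is small and $z_i$ is the later of the two points. It gives $|\tilde w(z_1)-\tilde w(z_2)|\le C\delta^\gamma N$; for $\delta\ge r$ this is trivial.

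In $Q_{1/2}$ we have $u=\tilde w+\mathcal Gf+\mathcal Gg$, and we apply Lemma \ref{lem:oscG} to the last two terms. By \eqref{Hb}, the contribution of $g$ is at most
\[
C\sum_i\int_{-1}^{t_i}\omega(t_i-t)\sT^{|u|}(t)\,dt+CF\int_0^1\omega(\tau)\,d\tau .
\]
Finally $\int_0^1\omega\le\delta^\gamma\int_0^1\tau^{-\gamma/(2s)}d\tau\le2\delta^\gamma$, because $\gamma\le s$.
\end{proof}

\section{Heat potential estimates}\label{sec5}

\subsection{Linearization and approximation}

\begin{lemma}\label{lem:approx}
Let $u$ be a weak solution of \eqref{eq}, and let $J\times B\Subset\Omega_T$. There are coefficients $(A,K)$ satisfying \eqref{lin}, and solutions $u_\eps\in\cV(J\times B)$ of the corresponding linear equation with bounded data $f_\eps$, such that $u_\eps\to u$ in $L^1(J;L^1_{2s})$ and $(f_\eps)_\pm\to\mu_\pm$ against all functions in $C_c(J\times B)$.
\end{lemma}

\begin{proof}
Suppose $a>0$. At points of $\Omega_T$ where $Du\ne0$, put
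\[
\mathbf e=\frac{Du}{|Du|},\qquad\frac{\cA(t,x,Du)}{|Du|}=\alpha\mathbf e+\beta\ \text{ with }\beta\perp\mathbf e,\qquad A=\alpha\operatorname{Id}+\beta\otimes\mathbf e-\mathbf e\otimes\beta .
\]
Put $A=\operatorname{Id}$ at all other points, and everywhere if $a=0$. Where $Du\neq0$ we have $A\,Du=\cA(t,x,Du)$ and $A\xi\cdot\xi=\alpha|\xi|^2$ with $\alpha\ge\Lambda^{-1}$, and the norm of $A$ is $(\alpha^2+|\beta|^2)^{1/2}\le\Lambda$.

Let $k(t,x,y)=\Phi(t,x,y,\zeta)/\zeta$, where $\zeta=u(t,x)-u(t,y)$, and let $k=1$ if $\zeta=0$ or $t\notin I$. Put $K=\frac12\big(k(t,x,y)+k(t,y,x)\big)|x-y|^{-d-2s}$. Then \eqref{lin} holds, and $\partial_tu+Lu=\mu$ in the sense of distributions in $\Omega_T$.

Choose $J\Subset J'\Subset I$ and balls $B\Subset B'\Subset B''\Subset\Omega$. In $J'\times B'$ write
\[
Lv=L_1v+L_2v,\qquad L_1v=L(v\one_{B''}),\qquad L_2v=L(v\one_{\R^d\setminus B''}).
\]
With constants depending also on $a$, $b$ and the balls, $L_1$ is bounded from $L^2(J';X(B''))$ to $L^2(J';X_0(B')^*)$, and $|L_2v(t,x)|\le C\|v(t)\|_{L^1_{2s}}$. Denote space-time mollification by a superscript $\eps$. In $J\times B$,
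\[
\partial_tu^\eps+Lu^\eps=\mu^\eps+g_1^\eps+g_2^\eps,\qquad g_i^\eps=L_i(u^\eps)-(L_iu)^\eps .
\]
Since $u^\eps\to u$ in $L^2(J;X(B''))\cap L^1(J;L^1_{2s})$, we have $g_1^\eps\to0$ in $L^2(J;X_0(B)^*)$. Each $g_2^\eps$ is bounded, and $g_2^\eps\to0$ in $L^1(J\times B)$.

By Lions' theorem there is $v_\eps$ with zero initial and exterior values such that $\partial_tv_\eps+Lv_\eps=g_1^\eps$ in $J\times B$, and $v_\eps\to0$ in $L^2(J;X_0(B))$. Take $u_\eps=u^\eps-v_\eps$ and $f_\eps=\mu^\eps+g_2^\eps$. The convergence of $(f_\eps)_\pm$ follows from the weak convergences $\mu^\eps\to\mu$ and $|\mu^\eps|\to|\mu|$.
\end{proof}

\subsection{Pointwise estimate}

\begin{proof}[Proof of Theorem \ref{thm:PE}]
We first show that \eqref{PE} is stable under the convergence in Definition \ref{def:sol}. Fix $R$. The set $U$ of points $z_0$ for which $Q_R(z_0)$ is compactly contained in the domain is open. Suppose that $(u_j,\mu_j)$ satisfy \eqref{PE} a.e.\ in $U$, and integrate against $0\le\varphi\in C_c(U)$.

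The terms $\cM$ converge, because $(u_j)_\pm\to u_\pm$ in $L^1_\loc(I;L^1_{2s})$. By Fubini's theorem each term $\cH$ has the form $\int\Psi\,d(\mu_j)_\pm$, where $\Psi$ is the convolution of $\varphi$ with a reflected truncated kernel. That kernel is integrable by \eqref{Hb}, so $\Psi$ is continuous, and its support is a compact subset of the domain. These terms therefore converge as well. Hence $(u,\mu)$ satisfies \eqref{PE} a.e.\ in $U$, and all terms are finite a.e.

Now let $u$ be a weak solution. Proposition \ref{prop:PElin}, Lemma \ref{lem:approx} and stability give \eqref{PE} for a.e.\ $z_0$ with $Q_R(z_0)\Subset J\times B$. Countably many sets $J\times B$ suffice to reach all admissible $z_0$. A second use of stability gives \eqref{PE} for SOLA. Finally, $-u$ is a SOLA with data $-\mu$ of an equation that again satisfies \eqref{struct}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:q1}]
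We have $\cM_\kappa^{|u|}(z_0;R)\le C\fint_{Q_R(z_0)}|u|+\fint_{I_R(t_0)}\Tail(u(t);x_0,R)\,dt$. For $z=(t,x)\in Q_R(z_0)$, put $D=\max\{\sqrt{t_0-t},|x-x_0|\}<R$. By \eqref{Hb},
\[
H_\kappa(z_0-z)\le CD^{-d}\le C\int_D^{2R}r^{-d-1}\,dr .
\]
Fubini's theorem gives $\cH_\kappa^{|\mu|}(z_0;R)\le C\,\cI_2^\mu(z_0;2R)$. Now apply Theorem \ref{thm:PE} to $\pm u$.
\end{proof}

\begin{remark}
Let $b>0$, $\mu=0$ and $u\ge0$ in $I\times\R^d$. Then \eqref{two} contains a Harnack inequality on a single time slice: for a.e.\ $t_0$ with $Q_{2R}(t_0,x_0)\Subset\Omega_T$,
\[
\sup_{B_R(x_0)}u(t_0,\cdot)\le C\Big(1+\frac abR^{2s-2}\Big)\inf_{B_R(x_0)}u(t_0,\cdot).
\]
Indeed, let $N=\int_{I_{R/8}(t_0)}\sT^u(t;x_0,R)\,dt$. The upper bound with radius $R/8$ shows that the supremum is at most $C(1+\frac abR^{2s-2})N$. The lower bound with radius $R$ shows that the infimum is at least $cN$. For $a=0$ this inequality is due to Prasad \cite{Pr}.
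\end{remark}

\subsection{Oscillation estimate}

\begin{proof}[Proof of Theorem \ref{thm:OE}]
Suppose that $(u_j,\mu_j)$ satisfy \eqref{OE} and converge as in Definition \ref{def:sol} in a space-time domain containing $\overline{Q_R(z_0)}$. Integrate \eqref{OE} against a continuous function $\varphi(z_1,z_2)\ge0$ with compact support in $Q_{R/4}(z_0)\times Q_{R/4}(z_0)$.

The terms containing $u_j$ converge. Those containing $\mu_j$ have the form $\int_{Q_R(z_0)}\Psi\,d|\mu_j|$ with $\Psi\ge0$. The function $\Psi$ is continuous, as one sees by substituting $z_i=z+\zeta$ and using dominated convergence. So the upper limit of these terms is at most $\int_{\overline{Q_R(z_0)}}\Psi\,d|\mu|$. Thus $(u,\mu)$ satisfies \eqref{OE} with the closed cylinder in the measure terms.

Apply this to cylinders $Q_{R'}(t_0',x_0)\Subset Q_R(z_0)$ with $R'\uparrow R$ and $t_0'\uparrow t_0$. This gives \eqref{OE} as stated, with a larger constant. As before, we use this stability twice: first with Proposition \ref{prop:OElin} and Lemma \ref{lem:approx} for weak solutions, and then for SOLA.
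\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) Let $\{t_n\}$ be dense in $I$, and put
\[
f_0(\tau)=\frac{\one_{(0,1/2)}(\tau)}{\tau\log^2\tau},\qquad f(t)=\one_I(t)\sum_{n\ge1}2^{-n}f_0(t_n-t).
\]
Then $f\in L^1(I)$. The function $u(t,x)=\int_0^tf$ is a bounded continuous weak solution with $\mu=f(t)\,dx\,dt$. By \eqref{Hb}, $\cP_\kappa[u,\mu]\le C\|f\|_1$. On the other hand,
\[
\cI_2^\mu(t_0,x_0;R)=|B_1|\int_0^{R^2}f(t_0-\tau)\log\frac{R}{\sqrt\tau}\,d\tau .
\]
This is infinite at every $t_0=t_n$, and it is lower semicontinuous by Fatou's lemma. Hence it is essentially unbounded on every open set.

(ii) Take $\Phi=\zeta$ and $\cA=\lambda\xi$ with $\lambda\in\{1,\Lambda\}$. The fundamental solution $p_\lambda\ge0$ has Fourier transform $\exp(-t\lambda|\xi|^2-c_0t|\xi|^{2s})$ for $t>0$, where $c_0=c_0(d,s)$. The function $p_\lambda(\cdot-z_*)$ is the $L^1$ limit of its mollifications, so it is a SOLA with data $\delta_{z_*}$. By Fourier inversion and dominated convergence,
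\[
t^{d/2}p_\lambda(t,\sqrt t\,x)\to(4\pi\lambda)^{-d/2}e^{-|x|^2/(4\lambda)}\qquad\text{as }t\downarrow0 .
\]
If $k$ existed, we would have $p_\Lambda\le C(p_1+1)$ a.e.\ near the origin, and by continuity at all such points with $t>0$. Passing to the limit gives $e^{-|x|^2/(4\Lambda)}\le Ce^{-|x|^2/4}$ for all $x\in\R^d$. This is false for $\Lambda>1$.
\end{proof}

\end{document}
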